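\documentclass[oneside, 10pt, journal]{IEEEtran}
\usepackage{amsmath, amsthm, amssymb}

\newtheorem{theorem}{\textbf{Theorem}}[section]
\newtheorem{lemma}[theorem]{\textbf{Lemma}}
\newtheorem{definition}{\textbf{Definition}}[section]


\begin{document}
\title{The Splitting Algorithm: A Short Proof of Convergence and Correctness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The splitting algorithm of Ruozzi and Tatikonda is a reweighted form of min-sum message passing. With suitable weights, it never decreases a lower bound on the objective function, and an assignment decoded after the bound has stopped rising is optimal on every finite graph cover. For pairwise binary models, it converges to locally decodable beliefs exactly when every finite cover has a unique minimizer.

We give a short, self-contained proof of these statements. The long-run behavior of such algorithms is usually studied through limit points of the iterates or through a separate energy function. We replace both by one inequality, which says that a nearly minimal entry of a belief was also nearly minimal one step earlier. The proof needs no bound on the iterates, no fixed points, and no duality. It allows hard constraints, and it shows that in the pairwise binary case the answer appears after finitely many steps.
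\end{abstract}
\begin{IEEEkeywords}
Graphical models, MAP estimation, Message passing, Coordinate ascent, Graph covers
\end{IEEEkeywords}

\section{Introduction}

The min-sum algorithm minimizes a sum of local functions by exchanging messages along the edges of a graph \cite{pearl}. It is exact on trees, but on graphs with cycles it can oscillate or settle on a wrong answer. These failures led to algorithms that improve a lower bound at every step, among them TRW-S \cite{trws}, max-sum diffusion \cite{msd}, MPLP \cite{mplp}, and convex max-product \cite{hazan}.

Ruozzi and Tatikonda \cite{rt} derived such an algorithm by splitting the nodes of a factor graph, and they used graph covers \cite{vk} to describe when it succeeds. Their main result on this algorithm has three parts. The lower bound is monotone, and beliefs that can be decoded after it has converged give a global minimum \cite[Theorem VI.2 and its proof]{rt}. For pairwise binary models, this happens if and only if every finite cover has a unique minimizer \cite[Corollary VII.6]{rt}. We collect these parts in Theorem \ref{thm:main}.

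The difficulty lies in the last part, because an ascent method on a nonsmooth function can approach its limit without reaching it. The argument in \cite{rt} begins at a state where the bound has already stopped rising and treats the beliefs there as min-consistent. It does not show that such a state is reached.

The usual way to handle this difficulty has four steps. One bounds the iterates, extracts a limit point, uses continuity of the update to see that the lower bound stalls there, and then shows that the sets of minimizers shrink until they are consistent. Results of this kind appear in \cite{trws}, \cite{schles}, \cite{srmp}, \cite{sav}, and \cite{wpd}, with boundedness proved in some and assumed in others. Vor\'a\v{c}ek and Werner \cite{vw} take a different route. They combine boundedness with an energy function on the sorted entries, and obtain the stronger conclusion that the iterates of diffusion and of max-marginal averaging converge. For binary pairwise models, a case analysis then turns consistency into optimality \cite[Theorem 4]{kw}, \cite[Theorem VII.5]{rt}.

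Our proof works directly with the iterates and follows them backward in time. It makes three simplifications.
\begin{itemize}
\item One inequality (Lemma \ref{lem:back}) drives both the correctness and the convergence arguments. Its qualitative form, for updates that leave the bound unchanged, is known \cite[Lemma 8]{srmp}. We keep the increase in the bound as an error term.

\item We consider a maximal set of entries that become minimal along a common subsequence. The inequality makes this set consistent (Lemma \ref{lem:van}). This replaces all four steps above, and to our knowledge it is new.

\item A remark about matchings on four vertices replaces the binary case analysis. The 2-cover that it produces, and the use of its symmetry, are from \cite{rt}.
\end{itemize}

Section \ref{sec:prev} gives the setting and states the theorem. Section \ref{sec:rep} rewrites the update as an average. Section \ref{sec:opt} proves monotonicity and correctness, Section \ref{sec:conv} constructs the consistent set, and Section \ref{sec:cov} treats pairwise binary models. No outside result is used. The appendix, which the main proof does not need, discusses the fixed-point results of \cite{rt} for other weights.

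\section{Previous Work}
\label{sec:prev}

\subsection{Factorizations and Covers}

Let $G=(V,\mathcal{A})$ be a finite factor graph with $n$ variables, and let
\begin{align}
f(x)=\sum_{i\in V}\phi_i(x_i)+\sum_{\alpha\in\mathcal{A}}\psi_\alpha(x_\alpha),
\end{align}
where $x_i$ ranges over an arbitrary set $\mathcal{X}_i$. We write $\partial i$ for the set of factors containing $i$. The potentials take values in $\mathbb{R}\cup\{\infty\}$, and $f\not\equiv\infty$. A state with $\phi_i(x_i)=\infty$ contributes to no finite minimum, so we delete all such states and take each $\phi_i$ to be real-valued. The model is \textit{pairwise binary} if $|\alpha|\leq 2$ and $|\mathcal{X}_i|\leq 2$ for all $\alpha$ and $i$.

As in \cite{rt}, the minima that we write are understood to be attained. This is automatic for finite state spaces, and it is not needed for monotonicity.

\begin{definition}
A \textbf{cover} of $G$ is a factor graph $H$ with a map $h$ onto $G$ that sends variables to variables, factors to factors, and the neighbors of each node $u$ bijectively to those of $h(u)$. It is an \textbf{$\eta$-cover} if each node of $G$ has $\eta$ preimages, called its copies.
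\end{definition}

Covers need not be connected. Giving each node of a finite cover the potential of its image defines an objective function $f^H$. The \textit{lift} of $x$ to $H$ gives every copy of $i$ the value $x_i$.

\subsection{The Splitting Algorithm}

Fix weights $c_\alpha>0$ with $\sum_{\alpha\in\partial i}c_\alpha\leq 1$ for all $i$. Together with $c_i=1$, which we suppress, these are the conditions of \cite[Theorem VI.2]{rt}. Real-valued messages $m_{\alpha\to i}(x_i)$ define the beliefs
\begin{align}
b_i&=\phi_i+\sum_{\alpha\in\partial i}c_\alpha m_{\alpha\to i},\label{eq:bi}\\
b_\alpha&=\frac{\psi_\alpha}{c_\alpha}+\sum_{k\in\alpha}(b_k-m_{\alpha\to k}).\label{eq:ba}
\end{align}
The \textit{update at $j$} replaces, for every $\alpha\in\partial j$, the message $m_{\alpha\to j}$ by
\begin{align}
m^+_{\alpha\to j}=\min_{x_{\alpha\setminus j}}\Big[\frac{\psi_\alpha}{c_\alpha}+\sum_{k\in\alpha\setminus j}(b_k-m_{\alpha\to k})\Big].\label{eq:upd}
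\end{align}
The sequential splitting algorithm updates the variables in a fixed cyclic order. This is \cite[Algorithm 2]{rt} with the variable-to-factor messages $b_k-m_{\alpha\to k}$ substituted in. We allow any real-valued initial messages. We omit normalizing constants, which only shift beliefs by constants and cancel in the bound below.

It is convenient to treat variables and factors alike. Set
\begin{align}
w_\alpha=c_\alpha,\qquad w_i=1-\sum_{\alpha\in\partial i}c_\alpha.
\end{align}
Let $R$ be the set of nodes $r\in V\cup\mathcal{A}$ with $w_r>0$, and let $R_j=R\cap(\{j\}\cup\partial j)$. Then $\sum_{r\in R_j}w_r=1$ for every $j$, and the lower bound of \cite{rt} is
\begin{align}
LB(m)=\sum_{r\in R}w_r\min b_r.
\end{align}
We write $b^t$ and $LB^t$ for the beliefs and the bound after $t$ updates. Step $t$ leads from $b^t$ to $b^{t+1}$, and any $n$ consecutive steps update every variable.

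\begin{definition}
The beliefs are \textbf{locally decodable} to $x^*$ if $x^*_i$ is the only minimizer of $b_i$ for each $i\in V$.
\end{definition}

\subsection{The Main Theorem}

\begin{theorem}
\label{thm:main}
Suppose that the messages remain real-valued.
\begin{enumerate}
\item $LB^{t+1}\geq LB^t$ for all $t$, and $LB^t$ converges to a limit $L\leq\min f$.

\item If $LB^{t-n}=LB^t$ and $b^t$ is locally decodable to $x^*$, then the lift of $x^*$ is the unique minimizer of $f^H$ for every finite cover $H$. In particular, $x^*$ minimizes $f$.

\item If the model is pairwise binary, then $L=\sup_m LB(m)=\frac12\min f^H$ for some 2-cover $H$, and the following are equivalent.
\begin{enumerate}
\item There is an $x^*$ such that, for all large $t$, $LB^t=L$ and $b^t$ is locally decodable to $x^*$.
\item $f^H$ has a unique minimizer for every finite cover $H$.
\item $f^H$ has a unique minimizer for every 2-cover $H$.
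\end{enumerate}
\end{enumerate}
\end{theorem}

Condition (a) uses the notion of convergence in \cite{rt}, which requires the bound to be eventually constant.

\section{Reparameterizations}
\label{sec:rep}

We need two standard identities. The first says that the beliefs reparameterize the objective function on every cover.

\begin{lemma}
\label{lem:rep}
For any real-valued messages and any finite cover $H$,
\begin{align}
f^H(y)=\sum_{u:\,h(u)\in R}w_{h(u)}b_{h(u)}(y_u).\label{eq:rep}
\end{align}
In particular, $f^H\geq\eta\,LB(m)$ on an $\eta$-cover.
\end{lemma}
\begin{IEEEproof}
Expand the factor beliefs by \eqref{eq:ba}. Each copy of $\alpha$ contributes $\psi_\alpha$. Each copy of $i$ meets exactly one copy of every $\alpha\in\partial i$, so it collects $w_ib_i+\sum_{\alpha\in\partial i}c_\alpha(b_i-m_{\alpha\to i})$. This equals $\phi_i$ by \eqref{eq:bi}.
\end{IEEEproof}

The second says that an update averages min-marginals. In this form it is the anisotropic diffusion step of \cite{srmp}; see also \cite{hazan} and \cite{mgw}.

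\begin{lemma}
\label{lem:avg}
For $r\in\{j\}\cup\partial j$, let $\mu_r(x_j)=\min_{x_{r\setminus j}}b_r(x_r)$, so that $\mu_j=b_j$. Let $\bar\mu=\sum_{r\in R_j}w_r\mu_r$. The update at $j$ replaces these beliefs by
\begin{align}
b^+_r=b_r-\mu_r+\bar\mu\label{eq:avg}
\end{align}
and changes no others. In particular,
\begin{align}
\min_{x_{r\setminus j}}b^+_r=\bar\mu=b^+_j.\label{eq:cons}
\end{align}
\end{lemma}
\begin{IEEEproof}
By \eqref{eq:ba} and \eqref{eq:upd}, the message $m_{\alpha\to j}$ changes by $\mu_\alpha-b_j$, so $\mu_\alpha$ is real-valued. Hence $b^+_j=b_j+\sum_{\alpha\in\partial j}c_\alpha(\mu_\alpha-b_j)=\bar\mu$, and $b_\alpha$ changes by $(\bar\mu-b_j)-(\mu_\alpha-b_j)$. No other belief involves a message into $j$.
\end{IEEEproof}

\section{Lower Bounds and Optimality}
\label{sec:opt}

Monotonicity has the usual proof: the minimum of an average is at least the average of the minima.

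\begin{IEEEproof}[Proof of Theorem \ref{thm:main}, part 1]
If step $t$ updates $j$, then by \eqref{eq:cons} the bound changes by
\begin{align}
\delta_t=\min\bar\mu-\sum_{r\in R_j}w_r\min\mu_r\geq 0.\label{eq:delta}
\end{align}
Lemma \ref{lem:rep} gives $LB^t\leq\min f$, so $LB^t$ converges.
\end{IEEEproof}

Since $\inf\bar\mu\geq\sum_{r\in R_j}w_r\inf\mu_r$, monotonicity also holds with infima in place of minima, even if some equal $-\infty$.

For $r\in R$, define the \textit{gap} $g^t_r=b^t_r-\min b^t_r\geq 0$. The rest of the proof rests on the next lemma. When the bound barely moves, a small gap was already small before the step, and every other belief involved in the step had a small gap with the same value of $x_j$.

\begin{lemma}
\label{lem:back}
Suppose that step $t$ updates $j$, and put $\nu^t_s(x_j)=\min_{x_{s\setminus j}}g^t_s(x_s)$ for $s\in R_j$. Then, for all $r\in R_j$ and all $x_r$,
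\begin{align}
g^{t+1}_r(x_r)+\delta_t\geq w_rg^t_r(x_r)+\sum_{s\in R_j\setminus r}w_s\nu^t_s(x_j).\label{eq:key}
\end{align}
\end{lemma}
\begin{IEEEproof}
By \eqref{eq:avg}--\eqref{eq:delta},
\[g^{t+1}_r+\delta_t=(g^t_r-\nu^t_r)+\sum_{s\in R_j}w_s\nu^t_s.\]
The term in parentheses is nonnegative, so multiplying it by $w_r\leq 1$ cannot increase the right side.
\end{IEEEproof}

The gaps of the nodes outside $R_j$ do not change. Therefore
\begin{align}
g^{t+1}_r+\delta_t\geq w_rg^t_r\qquad\text{for all $t$ and all $r\in R$.}\label{eq:back}
\end{align}

\begin{IEEEproof}[Proof of Theorem \ref{thm:main}, part 2]
Let $r\in R_j$, and let $x_r$ minimize $b^t_r$. The last $n$ steps did not raise the bound, so by \eqref{eq:back} $x_r$ also minimized $b_r$ just after the last update at $j$. By \eqref{eq:cons}, its coordinate $x_j$ then minimized $b_j$. As $b_j$ has not changed since, $x_j=x^*_j$.

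Thus $x^*_r$ is the only minimizer of $b^t_r$ for every $r\in R$. The lift of $x^*$ minimizes every term of \eqref{eq:rep}. Every variable of $H$ occurs in some term, so any other assignment has a larger value.
\end{IEEEproof}

\section{Convergence}
\label{sec:conv}

In this section the state spaces are finite, and the factors may have any size. An \textit{entry} is a pair $(r,x_r)$ with $r\in R$. Its gap at time $t$ is $g^t_r(x_r)$.

\begin{definition}
A set $Z$ of entries \textbf{vanishes along} an infinite set $T\subseteq\mathbb{N}$ if the gap of each entry of $Z$ tends to zero as $t\to\infty$ in $T$. The set $Z$ is \textbf{vanishing} if such a $T$ exists.
\end{definition}

The empty set is vanishing, and there are finitely many entries. We may therefore fix a vanishing set $Z$ that is maximal under inclusion. It has the following property.
\begin{itemize}
\item[$(*)$] Let $Z$ vanish along $T$, and choose an entry $e_t$ for each $t\in T$. If the gap of $e_t$ at time $t$ tends to zero along $T$, then $e_t\in Z$ for all large $t\in T$.
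\end{itemize}
Otherwise some $e\notin Z$ would be chosen at infinitely many times, and $Z\cup\{e\}$ would vanish along those times.

\begin{lemma}
\label{lem:van}
For each $r\in R$, the set $Z_r=\{x_r:(r,x_r)\in Z\}$ is nonempty. For each $j$, the sets $Z_r$ with $r\in R_j$ all have the same projection $P_j$ onto the coordinate $x_j$.
\end{lemma}
\begin{IEEEproof}
Let $Z$ vanish along $T$. Applying $(*)$ to minimizers of $b^t_r$ shows that $Z_r\neq\emptyset$.

Since the bound converges, $\delta_t\to 0$. By \eqref{eq:back}, $Z$ also vanishes along $T-1$, and hence along $T\cup(T-1)\cup\dots\cup(T-n)$, where negative times are discarded. Any $n$ consecutive steps include an update at $j$. So there is an infinite set $T_j$ of steps that update $j$ such that $Z$ vanishes along both $T_j$ and $T_j+1$.

Now take distinct $r,s\in R_j$ and any $x_r\in Z_r$. Along $T_j$, the left side of \eqref{eq:key} tends to zero, and so $\nu^t_s(x_j)\to 0$. Apply $(*)$ to entries of $s$ that attain the minimum $\nu^t_s(x_j)$. This gives an element of $Z_s$ whose $j$th coordinate is $x_j$.
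\end{IEEEproof}

\section{Graph Covers}
\label{sec:cov}

For a pairwise binary model, the entries of $Z$ can be assembled into an assignment on a 2-cover. We use the fact that a subgraph of $K_{2,2}$ that touches all four vertices contains a perfect matching. Indeed, if it omits an edge from each of the two perfect matchings, then the omitted edges share a vertex, and that vertex is not touched.

\begin{IEEEproof}[Proof of Theorem \ref{thm:main}, part 3]
Make two copies of each variable $j$, and assign them the smallest and the largest element of $P_j\subseteq\{0,1\}$. Call this assignment $y$. For a factor $\alpha=\{i,j\}$, join a copy of $i$ to a copy of $j$ when their values form a pair in $Z_\alpha$. By Lemma \ref{lem:van}, these edges touch all four copies. Attach the two copies of $\alpha$ along a perfect matching. For a unary factor, attach one copy to each copy of its variable.

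The result is a 2-cover $H$ in which $y_u\in Z_{h(u)}$ whenever $h(u)\in R$. By \eqref{eq:rep},
\begin{align}
f^H(y)-2LB^t=\sum_{u:\,h(u)\in R}w_{h(u)}g^t_{h(u)}(y_u).\label{eq:gap}
\end{align}
The right side tends to zero along a subsequence, so $f^H(y)=2L$. Lemma \ref{lem:rep} now gives
\[2L=f^H(y)\geq\min f^H\geq 2\sup_m LB(m)\geq 2L.\]
This proves the first assertion and shows that $y$ minimizes $f^H$.

Part 2 shows that (a) implies (b), and (b) contains (c). Assume (c). Exchanging the two copies of every node is a symmetry of $f^H$, so it fixes the unique minimizer $y$. Hence each $P_j$ is a singleton $\{x^*_j\}$, and $Z_r=\{x^*_r\}$ for all $r\in R$.

The left side of \eqref{eq:gap} is $2(L-LB^t)$, which tends to zero. So $Z$ vanishes along all of $\mathbb{N}$. By $(*)$, for all large $t$ and all $r\in R$, the only minimizer of $b^t_r$ is $x^*_r$. From then on, the right side of \eqref{eq:gap} is zero and $LB^t=L$. By \eqref{eq:cons}, each later update at $j$ leaves $x^*_j$ as the only minimizer of $b_j$, and no other update changes $b_j$. This proves (a).
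\end{IEEEproof}

\section{Conclusion}

The convergence and correctness of the splitting algorithm follow from the averaging form of its update and inequality \eqref{eq:key}. When the bound is constant, the inequality carries minimizers backward in time, which gives correctness. When the bound merely converges, it carries near-minimizers backward, which makes a maximal vanishing set consistent. For pairwise binary models, that set supplies an optimal assignment on a 2-cover. Like the theorem of \cite{rt}, ours makes no claim that the messages themselves converge; for results of that kind, see \cite{vw}.

\appendices

\section{Related Statements}

\subsection{Fixed Points for Other Weights}

Ruozzi and Tatikonda also give optimality conditions for fixed points with arbitrary weights. These do not involve the dynamics. We include the standard argument for completeness; compare \cite{wjw}, \cite{wym}, and \cite[Lemma V.1]{rt}.

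Beliefs with real-valued $b_i$ are \textit{min-consistent} if $\min_{x_{\alpha\setminus i}}b_\alpha-b_i$ is constant whenever $i\in\alpha$. A \textit{conical combination} of the beliefs is a constant plus a nonnegative combination of the functions $b_i$, $b_\alpha$, and $b_\alpha-b_i$ with $i\in\alpha$.

\begin{lemma}
Let $b$ be min-consistent. If $b$ is locally decodable to $x^*$, then $x^*$ minimizes every belief. If $x^*$ minimizes every belief, then it minimizes every conical combination.
\end{lemma}
\begin{IEEEproof}
Shift each belief to have minimum zero. Then $b_i=\min_{x_{\alpha\setminus i}}b_\alpha$, so $0\leq b_i\leq b_\alpha$. A zero of $b_\alpha$ is thus a zero of each $b_i$ with $i\in\alpha$, and under local decodability it must be $x^*_\alpha$. For the second claim, all three kinds of function are nonnegative and vanish at $x^*$.
\end{IEEEproof}

If $f$ is a conical combination, then $x^*$ is a global minimum \cite[Theorem V.5]{rt}. If the terms of the reparameterization that involve $x_i$ form one, then changing $x_i$ alone cannot improve $x^*$ \cite[Theorem V.2]{rt}. Lifted beliefs remain min-consistent, so if $f^H$ is a conical combination of them, then the lift of $x^*$ minimizes $f^H$, as in the first assertion of \cite[Theorem VII.1]{rt}.

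\subsection{Two Examples}

Uniqueness in part 2 of Theorem \ref{thm:main} does not extend to all conical combinations. On a binary triangle, take $\phi_i=0$, $\psi_{ij}=|x_i-x_j|$, $c_\alpha=1$, and $m_{\alpha\to i}=x_i/2$. The beliefs $b_i=x_i$ and $b_{ij}=\psi_{ij}+(x_i+x_j)/2$ are min-consistent and decode to $(0,0,0)$. Moreover, $f=\sum_i(b_{i,i+1}-b_i)$, with indices modulo three. Yet $(1,1,1)$ also minimizes $f$. The second assertion of \cite[Theorem VII.1]{rt}, that every minimizer of $f^H$ minimizes the variable beliefs, therefore needs an additional hypothesis.

In part 2, the beliefs must also be read at the end of the $n$ steps over which the bound is constant. Take one binary variable and one unary factor, with $\phi_1=x_1$, $\psi_\alpha=-2x_1$, $c_\alpha=1$, and a zero initial message. The bound equals $-1$ at all times. The initial beliefs decode to $0$, while the minimizer is $1$.

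\end{document}
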